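\documentclass[aps,amssymb]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\TL}{\mathrm{TL}}

\allowdisplaybreaks

\begin{document}

\title{Multiple-SLE$_\kappa$ connectivity weights for all polygons and all speeds $\kappa\in(0,8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The connectivity weights, or pure partition functions, of multiple Schramm-L\"owner evolution (SLE$_\kappa$) form a distinguished basis of solutions for $2N$ null-state equations and three conformal Ward identities. Flores, Simmons, and Kleban found contour-integral formulas for them when $N\leq4$, and for the rainbow connectivity when $N$ is arbitrary. The general formulas found so far have coefficients with poles at rational values of $\kappa$, including those of critical percolation and the Ising model.

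In this article, we give one explicit formula for every connectivity weight, valid for all $N$ and all $\kappa\in(0,8)$. It is a finite sum of absolutely convergent Coulomb gas integrals along contours that run to infinity, and its coefficients are Kazhdan-Lusztig polynomials evaluated at $e^{-8\pi\ii/\kappa}$. It requires no matrix inversion and no limit in $\kappa$. In appendix \ref{appB}, we use it to determine exactly when logarithms appear as any number of adjacent points collapse at a common rate, and we show that squares of logarithms never appear in such a collapse.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article gives an explicit formula for the connectivity weights of multiple SLE$_\kappa$ that holds for any number of curves, any connectivity, and any speed $\kappa\in(0,8)$. In this introduction, we recall where these functions arise and how they are defined, survey the known formulas, and describe our results.

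Consider a critical lattice model in a polygon with $2N$ sides and a boundary condition that alternates from side to side. Then $N$ interfaces join the vertices pairwise in some \emph{connectivity} $\alpha$, that is, a partition of $\{1,2,\ldots,2N\}$ into $N$ noncrossing pairs, called \emph{arcs}. The number of connectivities is the Catalan number $C_N$. In the continuum limit, the probability of $\alpha$ is expected, and for several models known, to have the form $c_\alpha\Pi_\alpha/\sum_\beta c_\beta\Pi_\beta$, where the $\Pi_\alpha$ are the connectivity weights and the constants $c_\alpha$ encode the boundary condition \cite{bbk,fk4,flpw}. For critical percolation ($\kappa=6$), this probability is $\Pi_\alpha$ itself, and the case $N=2$ is Cardy's formula \cite{cardy,smirnov}.

Let $\Omega_0=\{\bx\in\mathbb{R}^{2N}\,|\,x_1<x_2<\ldots<x_{2N}\}$, and let $\theta_s=s(2s+4-\kappa)/2\kappa$ be the $s$-leg conformal weight. The connectivity weights solve the null-state equations and conformal Ward identities
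\begin{gather}
\label{null}\Bigg[\frac{\kappa}{4}\partial_j^2+\sum_{k\neq j}\bigg(\frac{\partial_k}{x_k-x_j}-\frac{\theta_1}{(x_k-x_j)^2}\bigg)\Bigg]F=0,\quad j\in\{1,2,\ldots,2N\},\\
\label{ward}\sum_k\partial_kF=0,\qquad\sum_k(x_k\partial_k+\theta_1)F=0,\qquad\sum_k(x_k^2\partial_k+2\theta_1x_k)F=0.
\end{gather}
Let $\mathcal{S}_N$ be the space of real solutions on $\Omega_0$ that obey, for some $C,p>0$, the bound
\be\label{power}|F(\bx)|\leq C\prod_{j<k}\max\{x_k-x_j,(x_k-x_j)^{-1}\}^p,\ee
and let $\mathcal{S}_0=\mathbb{R}$. Flores and Kleban proved the following for all $\kappa\in(0,8)$ \cite{fk1,fk2,fk3,fk4}.
\begin{enumerate}
\item\label{fact1} For $F\in\mathcal{S}_N$ and $j<2N$, the limit
\be\label{lim}\ell_jF:=\lim_{x_{j+1}\to x_j}(x_{j+1}-x_j)^{6/\kappa-1}F(\bx)\ee
exists, does not depend on $x_j$, and belongs to $\mathcal{S}_{N-1}$.
\item\label{fact2} If $\{j,j+1\}$ is an arc of $\alpha$, let $\alpha/j$ be the connectivity left after deleting this arc and renumbering. The rule $[\mathscr{L}_\alpha]=[\mathscr{L}_{\alpha/j}]\,\ell_j$, with $[\mathscr{L}_\emptyset]=1$, defines a linear functional on $\mathcal{S}_N$ that does not depend on the choice of $j$.
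\item\label{fact3} The $C_N$ functionals $[\mathscr{L}_\alpha]$ form a basis for the dual space $\mathcal{S}_N^*$.
\end{enumerate}
The \emph{connectivity weights} $\Pi_\alpha\in\mathcal{S}_N$ are the dual basis:
\be\label{duality}[\mathscr{L}_\beta]\Pi_\alpha=\delta_{\alpha,\beta}.\ee
(Chen, Huang, and Wu recently showed that (\ref{power}) and the third identity in (\ref{ward}) follow from the other conditions \cite{chw}. We verify both directly for our integrals.)

The standard source of explicit solutions is the Coulomb gas formalism \cite{df,dub}. Flores and Kleban constructed $C_N$ such solutions and expressed them as the meander matrix applied to the connectivity weights \cite{fk3,fk4}. Inverting this matrix gives formulas for the weights unless $\kappa$ is an \emph{exceptional speed},
\be\label{exc}\kappa=4q/q',\quad\text{$q\geq2$ and $q'\geq1$ coprime integers},\ee
with $q\leq N+1$. At those speeds, which include $\kappa=6$, $16/3$, $3$, and $8/3$ once $N\geq3$, the solutions become linearly dependent, and one must take a limit in $\kappa$. Feng, Liu, Peltola, and Wu developed this approach further, constructed the weights probabilistically, and proved that they are real-analytic in $\kappa\in(0,8)$ \cite{flpw}.

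Kyt\"ol\"a and Peltola constructed the weights for irrational $\kappa$ with a quantum group \cite{kp,kp2}. With Karrila, they expanded the weights over conformal blocks, again for irrational $\kappa$ \cite{kkp}. The coefficients of that expansion are explicit sums over Dyck tilings, but they have poles at rational $\kappa$. Closed formulas for all $N$ are known at $\kappa=4$ \cite{pw} and $\kappa=2$ \cite{kkp2}.

Flores, Simmons, and Kleban instead chose contours for each connectivity separately and then checked (\ref{duality}) \cite{fsk}. This gave all weights with $N\leq4$ and the rainbow weight for every $N$, by formulas with removable singularities at some of the exceptional speeds. More recently, Zhan found hypergeometric series for $N=3$ and all $\kappa\in(0,8)$ \cite{zhan}. To our knowledge, no explicit formula covers all $N$ and all $\kappa$.

We prove the following results.
\begin{enumerate}[I.]
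\item\label{res1} \emph{For every $N\geq1$, every connectivity $\alpha$, and every $\kappa\in(0,8)$, the weight $\Pi_\alpha$ is given by formula (\ref{main}) below. Each factor in that formula is holomorphic on the disk $|\kappa-4|<4$.}
\item\label{res2} \emph{The $C_N$ Coulomb gas integrals that occur in (\ref{main}) form a basis for the complexification $\mathcal{S}_N^{\mathbb{C}}$ of $\mathcal{S}_N$ at every $\kappa\in(0,8)$, exceptional or not.}
\item\label{res3} \emph{When $k$ adjacent points collapse at a common rate, some connectivity weight develops a logarithm if and only if $\kappa$ is an exceptional speed with $q\leq\min\{k,2N-k\}$, and either $q\geq3$ or $k$ is even. Higher powers of the logarithm do not occur.}
\end{enumerate}
The last result proves and sharpens a prediction that appendix B of \cite{fsk} draws from logarithmic conformal field theory (CFT).

The new ingredient is the choice of contours. We give each integration variable its own loop, which comes from infinity, encircles one point $x_j$, and returns to infinity. These integrals converge for $\kappa<8$. Unlike integrals over closed contours, they continue to span the solution space at the exceptional speeds.

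Several other ingredients are borrowed. The correspondence between loops around single points and tensor products of quantum group modules is due to Felder and Wieczerkowski \cite{fw}, and loops with a finite base point underlie \cite{kp2}. Integrals indexed by sign sequences, with an extra exponential factor, are used in \cite{chw} for the null-state equations with a nonzero spectral parameter. Our coefficients are the Kazhdan-Lusztig polynomials of Grassmannians, in the form given by Lascoux and Sch\"utzenberger \cite{ls}. They are known to count Dyck tilings \cite{kw,sz} and to describe canonical bases \cite{fkh}, which are related to integration cycles in \cite{fkv}. We prove the one property of them that we need.

Section \ref{analysis} states and proves results \ref{res1} and \ref{res2} and works out examples, and section \ref{summary} is a summary. Appendix \ref{appA} simplifies the formula in two special situations. Appendix \ref{appB} states result \ref{res3} precisely and proves it.

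\section{Analysis}\label{analysis}

We first write down the formula. We then verify that its right side belongs to $\mathcal{S}_N^{\mathbb{C}}$ and satisfies the duality condition (\ref{duality}). Throughout, we put
\be\label{params}a:=\frac{4}{\kappa},\qquad\zeta^t:=e^{\pi\ii at},\qquad B:=2\pi\ii\,\frac{\Gamma(2a-1)}{\Gamma(a)^2}.\ee
The interval $\kappa\in(0,8)$ corresponds to $a>1/2$, and the disk $|\kappa-4|<4$ to $\Rea a>1/2$. On this half-plane, $B$ is holomorphic and has no zeros. All powers have their principal values unless we say otherwise.

\subsection{Connectivity weights for arbitrary $N$}\label{formula}

We begin with the integrals. Let $\gamma_j$ be the boundary of the $\delta$-neighborhood of the vertical ray $x_j+\ii[0,\infty)$, where $\delta>0$ is less than half of the distance from $x_j$ to its nearest neighbor. We orient $\gamma_j$ so that it descends on the left of the ray, passes beneath $x_j$, and ascends on the right. The integrand is
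\be\label{Phi}\Phi:=\prod_{j<k}^{2N}(x_k-x_j)^{a/2}\,\prod_{r=1}^N\prod_{k=1}^{2N}\big(\ii(u_r-x_k)\big)^{-a}\,\prod_{r<s}^N(u_s-u_r)^{2a}.\ee
For each $N$-element subset $I=\{i_1<i_2<\ldots<i_N\}$ of $\{1,2,\ldots,2N\}$, we define
\be\label{J}J_I(\bx):=\int_{\gamma_{i_1}}\dd u_1\int_{\gamma_{i_2}}\dd u_2\dotsm\int_{\gamma_{i_N}}\dd u_N\,\,\Phi,\ee
with $J_\emptyset=1$ for $N=0$. No contour meets a branch cut. Indeed, the cut of $(\ii(u-x_k))^{-a}$ is the ray above $x_k$, and $\Rea(u_s-u_r)>0$ for $r<s$. We show in section \ref{solve} that (\ref{J}) converges absolutely. By Cauchy's theorem, it does not depend on the widths of the loops.

Next we define the coefficients. Let $\Lambda_\alpha$ be the set of left endpoints of the arcs of $\alpha$. Let $\nu(\alpha)$ be the number of pairs of arcs in which one arc surrounds the other, and put
\be\label{d}d_{\alpha,I}(m):=\big|I\cap[1,m]\big|-\big|\Lambda_\alpha\cap[1,m]\big|,\quad 0\leq m\leq2N.\ee
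A \emph{labeling} for $(\alpha,I)$ assigns an integer $\eta\geq0$ to each arc of $\alpha$, subject to two rules.
\begin{enumerate}[(a)]
\item\label{rulea} The label of an arc is at most the label of any arc that it surrounds.
\item\label{ruleb} The label of an arc of the form $\{m,m+1\}$ is at most $d_{\alpha,I}(m)$.
\end{enumerate}
With $|\eta|$ the sum of the labels, the Lascoux-Sch\"utzenberger polynomial is
\be\label{P}P_{\alpha,I}(z):=\sum_{\text{labelings $\eta$ for $(\alpha,I)$}}z^{|\eta|}.\ee
It is zero if there is no labeling, and it is one for $N=0$.

Our main result is the following. \emph{For all $N\geq1$, all connectivities $\alpha$, and all $\kappa\in(0,8)$,}
\be\label{main}\Pi_\alpha(\bx)=B^{-N}\,\zeta^{-\nu(\alpha)}\sum_{|I|=N}P_{\alpha,I}(\zeta^{-2})\,J_I(\bx).\ee
Sections \ref{solve}--\ref{verify} prove it.

\subsection{The integrals solve the system}\label{solve}

Suppose that $\Rea a>1/2$, that $\bx$ lies in a bounded set, and that the loops have a common width $\delta\leq1$. On the contours, we have
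\[|u_r-x_k|\geq c\,\delta\,(1+|u_r|),\qquad|u_s-u_r|\leq(1+|u_r|)(1+|u_s|),\]
and the arguments of all factors are bounded. Each $u_r$ occurs in $2N$ factors with power $-a$ and in $N-1$ factors with power $2a$. Hence
\be\label{bound}|\Phi|\leq C\,\delta^{-2N^2\Rea a}\prod_{r=1}^N(1+|u_r|)^{-2\Rea a},\ee
locally uniformly in $a$. The right side is integrable because $2\Rea a>1$. The same bound holds if we keep the contours fixed and move $\bx$ in a small complex neighborhood. Thus $J_I$ is jointly holomorphic in $a$ and $\bx$, and we may differentiate under the integral sign.

We now show that each operator in (\ref{null}, \ref{ward}) sends $\Phi$ to a sum of derivatives in the $u_r$. For the null-state equations, this is the usual Coulomb gas calculation \cite{dub}. Give each $x_k$ the charge $e=1$ and each $u_r$ the charge $e=-2$. Up to a constant, $\Phi$ is the product of $(z-z')^{aee'/2}$ over all pairs of points. Put $w_z=1/(x_j-z)$. With all sums running over the points other than $x_j$,
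\[\frac{\partial_j^2\Phi}{a\Phi}=\frac{a}{4}\Big(\sum_ze\,w_z\Big)^2-\frac{1}{2}\sum_ze\,w_z^2,\qquad\sum_z\frac{\partial_z\Phi}{(z-x_j)\Phi}=\frac{a}{2}\sum_ze\,w_z^2-\frac{a}{2}\sum_{\{z,z'\}}ee'\,w_zw_{z'}.\]
The cross terms cancel when we add these equations. The remaining coefficient of $w_z^2$ is $ae(e+2)/4-e/2$, which equals $\theta_1$ for $e=1$ and equals one for $e=-2$. Therefore the operator in (\ref{null}) sends $\Phi$ to $-\sum_r\partial_{u_r}[\Phi/(u_r-x_j)]$.

The function $\Phi$ is translation invariant and homogeneous of degree $-2N\theta_1-N$. So the first two operators in (\ref{ward}) send it to $-\sum_r\partial_{u_r}\Phi$ and $-\sum_r\partial_{u_r}(u_r\Phi)$ respectively. For the third, logarithmic differentiation gives
\be\label{sct}\sum_k(x_k^2\partial_k+2\theta_1x_k)\Phi+\sum_r\partial_{u_r}(u_r^2\Phi)=(a-1)\Big(\sum_kx_k-2\sum_ru_r\Big)\Phi.\ee
Following \cite{kp2}, we put $G_r=\prod_k(u_r-x_k)\prod_{s\neq r}(u_r-u_s)^{-2}$. Because $\partial_{u_r}\log\Phi=-a\,\partial_{u_r}\log G_r$, we have $\partial_{u_r}(G_r\Phi)=(1-a)(\partial_{u_r}G_r)\Phi$. Now $\partial_{u_r}G_r$ is the residue of $\prod_k(z-x_k)\prod_s(z-u_s)^{-2}$ at $z=u_r$. Expanding at infinity, we see that these residues sum to $2\sum_ru_r-\sum_kx_k$. Hence the right side of (\ref{sct}) equals $\sum_r\partial_{u_r}(G_r\Phi)$.

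In each case, the function being differentiated and its derivative are bounded on the contours by a constant times $(1+|u_r|)^{2N}\prod_s(1+|u_s|)^{-2\Rea a}$. For $a>N+1$, the derivatives therefore integrate to zero, and $J_I$ satisfies (\ref{null}, \ref{ward}). By analytic continuation in $a$, it satisfies them whenever $\Rea a>1/2$.

Finally, let $a>1/2$ and $D=x_{2N}-x_1$. The first two Ward identities give $J_I(\bx)=D^{-2N\theta_1}J_I((\bx-x_1)/D)$. Applying (\ref{bound}) to the right side with $\delta=\min_j(x_{j+1}-x_j)/3D$ gives (\ref{power}). We conclude that $J_I\in\mathcal{S}_N^{\mathbb{C}}$ for all $\kappa\in(0,8)$.

\subsection{An identity for two adjacent contours}\label{adjacent}

Fix $j<2N$. Choose a vertical strip $\Sigma$ that contains $\gamma_j$ and $\gamma_{j+1}$ and whose closure meets no other loop. We call an integration variable \emph{inner} if it lies in $\Sigma$ and \emph{outer} otherwise. For $u\in\Sigma$, put
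\be\label{fg}f(u):=\big(\ii(u-x_j)\big)^{-a}\big(\ii(u-x_{j+1})\big)^{-a},\qquad g(u):=\prod_{k\neq j,j+1}\big(\ii(u-x_k)\big)^{-a}\prod_{\text{outer }u_s}\big(\pm(u-u_s)\big)^{2a},\ee
where each sign makes the real part positive. The function $g$ is holomorphic in $\Sigma$. Let $\Psi$ be the product of those factors of $\Phi$ that contain no inner variable, and let $\int\Psi$ denote integration against $\Psi$ over the outer variables.

Let $\gamma$ be the counterclockwise boundary of a half-strip in $\Sigma$ that opens upward and contains $\gamma_j$ and $\gamma_{j+1}$. If $I$ contains both $j$ and $j+1$, then we define
\be\label{K}K_m:=\int\Psi\int_{\gamma_m}\dd u\int_\gamma\dd v\,\,f(u)g(u)\,f(v)g(v)\,\big(\ii(v-u)\big)^{2a},\quad m\in\{j,j+1\}.\ee
These integrals converge as in (\ref{bound}). We claim that
\be\label{nest}K_j=\zeta J_I,\qquad K_{j+1}=\zeta^{-1}J_I.\ee
This is a version, for unbounded contours, of the fact that one contour may be pulled across a point that already carries another \cite{fw,fsk}.

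Both sides of (\ref{nest}) are holomorphic in $a$, so we may assume that $1/2<a<1$. Shrinking a loop onto its ray $x+\ii[0,\infty)$ replaces a factor $(\ii(u-x))^\mu\,\dd u$ by $-2\sin(\pi\mu)\,t^\mu\,\dd t$, where $u=x+\ii t$ and $\mu>-1$. We shrink $\gamma_m$ in this way. As a function of $v$, the integrand is then holomorphic in $\Sigma$ away from the two rays, and it is $O(|v|^{-2a})$ at infinity. So we may split $\gamma$ into one loop around each ray.

Consider first the loop around the ray above $x_m$, and shrink it too, with $v=x_m+\ii\tau$. For $\tau<t$, only $(\ii(v-x_m))^{-a}$ jumps across the ray. For $\tau>t$, the factor $(\ii(v-u))^{2a}$ also jumps, and the combined power is $\mu=a$ instead of $-a$. Writing $\varphi(t)$ for the value of $f(u)g(u)(\ii(u-x_m))^{a}$ at $u=x_m+\ii t$, we find the contribution
\[4\sin^2(\pi a)\int_0^\infty\!\!\int_0^\infty\operatorname{sgn}(t-\tau)\,|t-\tau|^{2a}\,(t\tau)^{-a}\,\varphi(t)\varphi(\tau)\,\dd t\,\dd\tau.\]
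This integral converges absolutely, and it vanishes by antisymmetry.

On the other loop, $(\ii(v-u))^{2a}$ equals $\zeta\,(v-u)^{2a}$ if $m=j$, and it equals $\zeta^{-1}(u-v)^{2a}$ if $m=j+1$. After restoring $\gamma_m$, we obtain (\ref{nest}).

\subsection{Limits of the integrals}\label{limits}

Let $I'$ be an $(N-1)$-element subset of $\{1,2,\ldots,2N-2\}$. We form $I_+$ (resp.\ $I_-$) by adding two to each element of $I'$ that is at least $j$ and then adjoining $j$ (resp.\ $j+1$). With $l=|I'\cap[1,j-1]|$, we claim that
\be\label{limJ}\ell_jJ_{I_\pm}=\pm B\,\zeta^{2l-j+1}J_{I'},\qquad\ell_jJ_I=0\quad\text{if $I$ contains both or neither of $j$ and $j+1$.}\ee

To prove this, we put $\varepsilon=x_{j+1}-x_j$. We give $\gamma_j$ and $\gamma_{j+1}$ the width $\varepsilon/3$, and we keep $\gamma$ and the outer loops fixed as $\varepsilon\to0$. The factor $\varepsilon^{6/\kappa-1}$ in (\ref{lim}) and the factor $\varepsilon^{a/2}$ in $\Phi$ combine to give $\varepsilon^{2a-1}$. There are three cases.
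\begin{enumerate}
\item\label{case0} \emph{$I$ contains neither $j$ nor $j+1$.} By the estimates leading to (\ref{bound}), $\varepsilon^{-a/2}J_I$ stays bounded. Because $2a>1$, the limit vanishes.

\item\label{case1} \emph{$I=I_\pm$.} For the inner variable, we substitute $u=x_j+\varepsilon w$. Then $w$ runs over a fixed loop around the ray above $0$ (resp.\ $1$), and
\be\label{scale}\varepsilon^{2a-1}f(u)\,\dd u=(\ii w)^{-a}\big(\ii(w-1)\big)^{-a}\,\dd w.\ee
In the remaining factors, $u$ occurs $2N-2$ times with power $-a$ and $N-1$ times with power $2a$. So their product is at most $C\prod_{\text{outer}}(1+|u_s|)^{-2a}$, uniformly in $u$ and $\varepsilon$. By dominated convergence, we may set $u=x_{j+1}=x_j$ in those factors.

To integrate (\ref{scale}), we open the loop onto the line $\Rea w=1/2$, which is then traversed upward for $I_+$ and downward for $I_-$. On this line, the integrand is $w^{-a}(1-w)^{-a}$. The result is
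\[\pm\ii\int_{-\infty}^\infty\Big(\frac{1}{4}+y^2\Big)^{-a}\,\dd y=\pm\ii\,2^{2a-1}\sqrt{\pi}\,\frac{\Gamma(a-1/2)}{\Gamma(a)}=\pm B.\]

The factors that join $x_j$, $x_{j+1}$, and $u$ to another point cancel in the limit, up to a phase. For $x_k$, their product is $|x_j-x_k|^a(\ii(x_j-x_k))^{-a}$. This equals $\zeta^{-1/2}$ for $k<j$ and $\zeta^{1/2}$ for $k>j+1$. For an outer $u_s$, their product is $(\ii(u_s-x_j))^{-2a}(\pm(x_j-u_s))^{2a}$. This equals $\zeta$ for each of the $l$ variables to the left of $\Sigma$, and $\zeta^{-1}$ for each of the $N-1-l$ variables to its right. The total power of $\zeta$ is
\[-\tfrac{1}{2}(j-1)+\tfrac{1}{2}(2N-1-j)+l-(N-1-l)=2l-j+1.\]
The factors that are left form the integrand of $J_{I'}$.

\item\label{case2} \emph{$I$ contains both $j$ and $j+1$.} By (\ref{nest}), we may replace $J_I$ with $\zeta^{-1}K_j$. We substitute $u=x_j+\varepsilon w$ and apply dominated convergence as in case \ref{case1}, now treating $v\in\gamma$ like an outer variable. In the limit, $f(v)(\ii(v-u))^{2a}\to1$, so the integral over $v$ becomes $\int_\gamma g(v)\,\dd v$. Here $g$ is holomorphic inside $\gamma$ and is $O(|v|^{-2a})$, so this integral vanishes.
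\end{enumerate}
This proves (\ref{limJ}).

\subsection{Verification of the duality condition}\label{verify}

We first extend rule \ref{ruleb}. Writing $d=d_{\alpha,I}$, we claim that every labeling satisfies
\be\label{star}\eta(\{b,b'\})\leq d(m)\quad\text{for every arc $\{b<b'\}$ and every $m$ with $b-1\leq m\leq b'$.}\ee
Indeed, $d(m+1)\leq d(m)$ if $m+1\in\Lambda_\alpha$, and $d(m-1)\leq d(m)$ if $m\notin\Lambda_\alpha$. If $m<b'$ and $m+1\in\Lambda_\alpha$, then we increase $m$ until the next index is not in $\Lambda_\alpha$. Otherwise, we decrease $m$ until it is in $\Lambda_\alpha$. Either way, we stop at some $m'$ with $d(m')\leq d(m)$ such that $\{m',m'+1\}$ is an arc equal to or surrounded by $\{b,b'\}$. Rules \ref{rulea} and \ref{ruleb} now give (\ref{star}).

Next, with $I_\pm$ and $I'$ as in section \ref{limits} and $c=d_{\alpha,I_+}(j)$, we prove the recursion
\be\label{rec}P_{\alpha,I_+}(z)-P_{\alpha,I_-}(z)=\begin{cases}z^c\,P_{\alpha/j,I'}(z),&\{j,j+1\}\in\alpha,\\0,&\{j,j+1\}\notin\alpha.\end{cases}\ee
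The functions $d_{\alpha,I_+}$ and $d_{\alpha,I_-}$ agree except at $m=j$, where the latter equals $c-1$. If $\{j,j+1\}\notin\alpha$, then rule \ref{ruleb} does not use this value, and the two polynomials are equal.

Suppose that $\{j,j+1\}\in\alpha$, and write $d=d_{\alpha,I_+}$ and $d'=d_{\alpha/j,I'}$. Then $d'(m)=d(m)$ for $m\leq j-1$, and $d'(m)=d(m+2)$ for $m\geq j-1$. In particular, $d'(j-1)=c$. The left side of (\ref{rec}) counts the labelings for $(\alpha,I_+)$ in which $\{j,j+1\}$ has label exactly $c$. We show that deleting this arc is a bijection onto the labelings for $(\alpha/j,I')$.
\begin{enumerate}
\item Deletion preserves rule \ref{rulea}. It creates a new instance of rule \ref{ruleb} only if $\{j-1,j+2\}\in\alpha$. The label of that arc is at most $c=d'(j-1)$ by rule \ref{rulea}, as required.
\item Conversely, take a labeling for $(\alpha/j,I')$. By (\ref{star}) with $m=j-1$, we have $c\geq0$, and every arc that surrounds $\{j,j+1\}$ in $\alpha$ has label at most $c$. (If $N=1$, then $c=0$.) So we may restore the arc $\{j,j+1\}$ with label $c$.
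\end{enumerate}
This proves (\ref{rec}).

Now let $F_\alpha\in\mathcal{S}_N^{\mathbb{C}}$ be the right side of (\ref{main}), with $F_\emptyset=1$. By (\ref{limJ}),
\[\ell_jF_\alpha=B^{1-N}\zeta^{-\nu(\alpha)}\sum_{I'}\zeta^{2l-j+1}\big[P_{\alpha,I_+}(\zeta^{-2})-P_{\alpha,I_-}(\zeta^{-2})\big]J_{I'}.\]
By (\ref{rec}), this vanishes if $\{j,j+1\}\notin\alpha$. Otherwise, the bracket equals $\zeta^{-2c}P_{\alpha/j,I'}(\zeta^{-2})$. We have $l-c=|\Lambda_\alpha\cap[1,j-1]|$, so $2(l-c)-(j-1)$ is the number of arcs that surround $\{j,j+1\}$. That number is $\nu(\alpha)-\nu(\alpha/j)$. Hence
\be\label{asy}\ell_jF_\alpha=\begin{cases}F_{\alpha/j},&\{j,j+1\}\in\alpha,\\0,&\{j,j+1\}\notin\alpha.\end{cases}\ee
Every connectivity $\beta$ has an arc of the form $\{j,j+1\}$. So item \ref{fact2} of the introduction and induction on $N$ give $[\mathscr{L}_\beta]F_\alpha=\delta_{\alpha,\beta}$. By item \ref{fact3}, the real part of $F_\alpha$ is $\Pi_\alpha$ and its imaginary part is zero. This proves (\ref{main}) and result \ref{res1}.

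By (\ref{star}), $P_{\alpha,I}$ vanishes unless $d_{\alpha,I}\geq0$ everywhere. In that case, $|I\cap[1,m]|\geq m/2$ for all $m$, which means that $I=\Lambda_\beta$ for some connectivity $\beta$. Thus the $C_N$ integrals $J_{\Lambda_\beta}$ span the $C_N$-dimensional space $\mathcal{S}_N^{\mathbb{C}}$. This proves result \ref{res2}.

\subsection{Rectangles, hexagons, octagons, and two infinite families}\label{examples}

For the rainbow connectivity, with arcs $\{j,2N+1-j\}$, rule \ref{ruleb} forces $I=\{1,2,\ldots,N\}$ and makes all labels zero. So
\be\label{rainbow}\Pi_{\text{rainbow}}=B^{-N}\zeta^{-N(N-1)/2}J_{\{1,2,\ldots,N\}}.\ee
For the connectivity with arcs $\{2r-1,2r\}$, no arc surrounds another, and the labels are independent. So
\be\label{flat}\Pi_{12,34,\ldots}=B^{-N}\sum_I\,J_I\prod_{r=1}^N\,\sum_{\eta=0}^{|I\cap[1,2r-1]|-r}\zeta^{-2\eta},\ee
where an empty sum is zero.

Up to rotation, there are three other connectivities with $N\leq4$. We list arcs and subsets by their elements:
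\begin{align}
\Pi_{16,23,45}&=B^{-3}\zeta^{-2}\,[J_{124}+J_{123}],\\
\Pi_{18,27,34,56}&=B^{-4}\zeta^{-5}\,[J_{1235}+J_{1234}],\\
\label{oct}\Pi_{18,23,45,67}&=B^{-4}\zeta^{-3}\,[J_{1246}+J_{1245}+J_{1236}+J_{1235}+(1+\zeta^{-2})J_{1234}].
\end{align}
Together with (\ref{rainbow}), these cover the cases treated in \cite{fsk}. The formula found there for (\ref{oct}) has thirteen terms and a prefactor with a double pole at $\kappa=16/3$.

\section{Summary}\label{summary}

Formula (\ref{main}) expresses every multiple-SLE$_\kappa$ connectivity weight, for every $\kappa\in(0,8)$, as a sum of at most $C_N$ absolutely convergent integrals (\ref{J}). Apart from a common prefactor, the coefficients are polynomials in $e^{-8\pi\ii/\kappa}$ with nonnegative integer coefficients. The exceptional speeds need no separate treatment. In particular, setting $\kappa=6$ gives a generalization of Cardy's formula to every connectivity in every polygon with an even number of sides.

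The proof matches the limits (\ref{limJ}) of the integrals with the recursion (\ref{rec}) for the polynomials. The same integrals give the monodromy of $\mathcal{S}_N$ at all speeds, from which appendix \ref{appB} derives the criterion for logarithms.

Two questions remain. Because (\ref{main}) contains complex phases, it does not display the known positivity of the weights \cite{flpw}. Also, our criterion determines when some weight has a logarithm, but not which weights do.

\appendix

\section{Simplifications of the connectivity weight formula}\label{appA}

\subsection{The speeds $\kappa=4/m$}

If $a=m$ is a positive integer, then $\Phi$ is rational in the $u_r$, and each loop picks up one residue. With $\zeta=(-1)^m$, formula (\ref{main}) becomes
\be\label{res}\Pi_\alpha=(-1)^{m(N+\nu(\alpha))}\bigg[\frac{(m-1)!^2}{(2m-2)!}\bigg]^N\prod_{j<k}(x_k-x_j)^{m/2}\sum_IP_{\alpha,I}(1)\operatorname*{Res}_{u_1=x_{i_1}}\dotsm\operatorname*{Res}_{u_N=x_{i_N}}\frac{\prod_{r<s}(u_s-u_r)^{2m}}{\prod_{r,k}(u_r-x_k)^m}.\ee
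This gives an algebraic formula for every weight at every such speed. The cases $m=1$ and $m=2$ were solved in \cite{pw} and \cite{kkp2} respectively. As a check, take $m=1$ and $N=2$, and write $x_{kj}=x_k-x_j$. Then (\ref{res}) gives the known weights
\[\Pi_{14,23}=\bigg(\frac{x_{21}x_{43}}{x_{31}x_{32}x_{41}x_{42}}\bigg)^{1/2},\qquad\Pi_{12,34}=\bigg(\frac{x_{31}x_{42}}{x_{21}x_{32}x_{41}x_{43}}\bigg)^{1/2}-\Pi_{14,23}=\bigg(\frac{x_{32}x_{41}}{x_{21}x_{31}x_{42}x_{43}}\bigg)^{1/2}.\]

\subsection{One point at infinity}

The formulas of \cite{fsk} use $N-1$ integrations, and ours may be reduced to that number too. Every $I$ that contributes to (\ref{main}) contains $1$. Let $J_I^\circ(x_2,\ldots,x_{2N})$ be the integral (\ref{J}) with the integration over $u_1$, and all factors that contain $x_1$ or $u_1$, deleted. Then
\be\label{inf}\lim_{x_1\to-\infty}|x_1|^{6/\kappa-1}\Pi_\alpha=B^{1-N}\zeta^{(N-1)/2-\nu(\alpha)}\sum_IP_{\alpha,I}(\zeta^{-2})\,J_I^\circ.\ee
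By M\"obius covariance, this limit determines $\Pi_\alpha$.

To prove (\ref{inf}), we put $x_1=-L$ and $u_1=x_1+Lw$, with $w$ on a fixed loop around the ray above $0$. For $s>1$ and $k>1$, we have
\[|u_s-u_1|^{2a}|u_s-x_1|^{-a}\leq CL^a(1+|w|)^{2a}(1+|u_s|)^a,\qquad|u_1-x_k|\geq cL(1+|w|).\]
Hence the rescaled integrand is at most $C(1+|w|)^{-2a}\prod_{s>1}(1+|u_s|)^{-2a}$. It converges pointwise to $\zeta^{(N-1)/2}$ times (\ref{scale}) times the integrand of $J_I^\circ$, and the integral over $w$ gives $B$.

\section{Logarithmic singularities of connectivity weights}\label{appB}

Using logarithmic CFT, Flores, Simmons, and Kleban predicted that logarithms arise in Frobenius expansions of the weights only at exceptional speeds with $q\leq N$, and that they do arise at each exceptional speed once $N$ is large enough \cite{fsk}. They exhibited logarithms for $q=3=N$, and the case of two collapsing points is treated in \cite{fk4,flpw}. Here we treat any number of collapsing points, for all $N$ and $\kappa$.

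Fix $k$ consecutive indices, with $2\leq k<2N$, and put $k_*=\min\{k,2N-k\}$. For $\bx\in\Omega_0$, let $\xi$ be the leftmost of the $k$ chosen points. Let $\bx(\varepsilon)$ be the configuration in which each chosen point $x_j$ is replaced by $\xi+\varepsilon(x_j-\xi)$. We prove the following for all $\kappa\in(0,8)$.
\begin{enumerate}[(i)]
\item\label{logi} \emph{For each $F\in\mathcal{S}_N$, each $\bx\in\Omega_0$, and small $\varepsilon>0$,}
\be\label{frob}F(\bx(\varepsilon))=\sum_\rho\varepsilon^\rho\,\big[f_\rho(\varepsilon)+g_\rho(\varepsilon)\log\varepsilon\big].\ee
\emph{Here $f_\rho$ and $g_\rho$ are meromorphic at $\varepsilon=0$, and $\rho$ runs over representatives of the distinct classes modulo one of the numbers $\theta_s-k\theta_1$, with $s\in\{k_*,k_*-2,\ldots\}$ and $s\geq0$.}
\item\label{logii} \emph{Some $g_\rho$ is nonzero, for some $F=\Pi_\alpha$ and some $\bx$, if and only if $\kappa$ is an exceptional speed (\ref{exc}) with $q\leq k_*$, and either $q\geq3$ or $k$ is even.}
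\end{enumerate}
Taking $k=q$, we see that some collapse of this kind produces a logarithm if and only if $\kappa$ is exceptional with $q\leq N$.

The proof identifies the monodromy in $\varepsilon$ with a central element of a Temperley-Lieb algebra. This link between monodromy and Temperley-Lieb diagrams is familiar from the Coulomb gas literature \cite{fw,fp}, and Jordan blocks in the diagrammatic monodromy were studied in \cite{bsa}. Result \ref{res2} lets us apply it to all of $\mathcal{S}_N$ at the exceptional speeds.

\subsection{Monodromy of the integrals}

Each $J_I$ continues analytically along any path of configurations of distinct complex points. To see this, we carry the contours along by a compactly supported isotopy of the plane and follow the branch of $\Phi$ continuously. The contours are unchanged near infinity, so the integrals still converge.

We apply this to $\bx(\varepsilon)$, with $|\varepsilon|$ small and $0\leq\arg\varepsilon\leq2\pi$. We give the loops around the chosen points a width proportional to $|\varepsilon|$. For the isotopy, we take a fixed one that rotates a disk about $\xi$, rescaled by $|\varepsilon|$. The contours then stay at a distance of at least $c|\varepsilon|$ from the points, and all arguments stay bounded. As in (\ref{bound}), it follows that for some $p$,
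\be\label{moderate}J_I(\bx(\varepsilon))=O(|\varepsilon|^{-p}),\quad0\leq\arg\varepsilon\leq2\pi.\ee

Let $\sigma_j$ denote continuation along the path that rotates $x_j$ and $x_{j+1}$ counterclockwise by $\pi$ about their midpoint. We write $J_{00}$, $J_{10}$, $J_{01}$, or $J_{11}$ for $J_I$, where the digits show whether $j$ and $j+1$ belong to $I$. In $J_{10}$ and $J_{01}$, the other elements of $I$ are the same. We choose $\gamma$ so that it surrounds the path of both points. Under $\sigma_j$, the factor $(x_{j+1}-x_j)^{a/2}$ gains $\zeta^{1/2}$, and we find the following.
\begin{enumerate}
\item $\sigma_jJ_{00}=\zeta^{1/2}J_{00}$, because no other factor changes.
\item $\sigma_j(J_{10}+J_{01})=\zeta^{1/2}(J_{10}+J_{01})$, because the two inner loops combine into $\gamma$, which does not move.
\item\label{mon3} $\sigma_jJ_{01}=\zeta^{-3/2}J_{10}$. Indeed, $x_{j+1}$ passes above $x_j$, so we may translate its loop along with it. The argument of $\ii(u-x_j)$ ends up exceeding its principal value by $2\pi$, which gives an extra factor of $\zeta^{-2}$.
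\item $\sigma_jJ_{11}=\zeta^{1/2}J_{11}$. Indeed, the argument of item \ref{mon3} gives $\sigma_jK_{j+1}=\zeta^{-3/2}K_j$, and we then use (\ref{nest}).
\end{enumerate}

To express these rules with diagrams, let $V$ have the basis $\{v_0,v_1\}$. Let $v_I\in V^{\otimes2N}$ be the basis tensor with $v_1$ exactly in the positions $I$. We define a linear map $R$ from the span of the $v_I$ onto $\mathcal{S}_N^{\mathbb{C}}$ by
\[R(v_I):=(\ii/B)^N\,\zeta^{\sum_r(i_r-N-1/2)}J_I.\]
With $\omega=\ii\zeta^{-1/2}$, let $\cap:V\otimes V\to\mathbb{C}$ send $v_1\otimes v_0$ to $\omega$, send $v_0\otimes v_1$ to $\omega^{-1}$, and annihilate the other two basis tensors. Let $\cup$ be its transpose, and let $e=\cup\cap$. These maps satisfy the zigzag relations, and $\cap\cup=-\zeta-\zeta^{-1}$. So they represent planar diagrams with loop weight $-2\cos(4\pi/\kappa)$. With a subscript $j$ indicating action on the positions $j$ and $j+1$, equation (\ref{limJ}) and the four rules above become
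\be\label{TLaction}\ell_jR=R\,\cap_j,\qquad\sigma_jR=R\,(\zeta^{1/2}+\zeta^{-1/2}e_j).\ee

Let $\Hom(m,m')$ be the space with basis the planar diagrams from $m$ to $m'$ points, and let $\TL_m=\Hom(m,m)$ be the Temperley-Lieb algebra. By the first equation in (\ref{TLaction}), $[\mathscr{L}_\alpha]R$ is the map given by the diagram $\alpha\in\Hom(2N,0)$. Because $R$ is onto and the $[\mathscr{L}_\alpha]$ are a basis, the dual of $\mathcal{S}_N^{\mathbb{C}}$ is identified with $\Hom(2N,0)$. On this space, $\sigma_j$ acts by composition with the Kauffman crossing $\zeta^{1/2}+\zeta^{-1/2}e_j$.

One turn of $\varepsilon$ around zero is the full twist $T_k$ of the $k$ chosen strands. Bending the other strands around identifies $\Hom(2N,0)$ with $\Hom(k,2N-k)$. So the monodromy $T$ of $\mathcal{S}_N^{\mathbb{C}}$ in $\varepsilon$ is the transpose of composition with $T_k\in\TL_k$ on $\Hom(k,2N-k)$.

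\subsection{Jordan blocks of the full twist}

Put $\Theta_m=\zeta^{3m/2}T_m$. We use three known facts.
\begin{enumerate}[(A)]
\item\label{A} $D\,\Theta_m=\Theta_{m'}D$ for every $D\in\Hom(m,m')$. In particular, $\Theta_m$ is central in $\TL_m$. This expresses the isotopy invariance of the Kauffman bracket for framed tangles \cite{kl}.
\item\label{B} $\TL_m$ is semisimple if $\kappa$ is not exceptional, or if $m<q$, or if $q=2$ and $m$ is odd \cite{gw,rsa}.
\item\label{C} Each indecomposable summand of the regular module of $\TL_m$ contains its simple quotient at most twice as a composition factor. So its endomorphism algebra has dimension at most two \cite{gw,rsa}.
\end{enumerate}

The coefficient of the identity diagram in $\Theta_r$ is $\lambda_r:=\zeta^{r(r+2)/2}$. By \ref{A}, composition with $\Theta_k$ sends a diagram with $r$ through-lines to $\lambda_r$ times itself plus diagrams with fewer through-lines. Hence the eigenvalues of $T$ are $\zeta^{-3k/2}\lambda_s=e^{2\pi\ii(\theta_s-k\theta_1)}$, with $s$ as in \ref{logi}.

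Also by \ref{A}, $\Theta_k$ acts on $\Hom(k,2N-k)$ through the central element $\Theta_{k_*}$ of $\TL_{k_*}$. By \ref{C}, this element acts on each indecomposable summand of the regular module as a scalar plus a map whose square is zero. So its minimal polynomial has at most double roots, and the Jordan blocks of $T$ have size at most two. If the condition in \ref{logii} fails, then $\TL_{k_*}$ is semisimple by \ref{B}, and $T$ is diagonalizable.

Now suppose that the condition in \ref{logii} holds at $a=a_0=q'/q$. We show that $T$ is not diagonalizable. Choose $s\in\{q,q+1\}$ with the parity of $k$. Then $s\leq k_*$, and $s=q+1$ only if $q\geq3$. Adding fixed cups and caps beside a diagram embeds $\TL_s$ in $\Hom(k,2N-k)$, and by \ref{A}, this embedding intertwines $\Theta_s$ with $\Theta_k$. So it suffices to show that multiplication by $\Theta_s$ on $\TL_s$ is not diagonalizable.

We let $a$ vary near $a_0$. In the basis of diagrams, $\Theta_s$ is a holomorphic matrix that satisfies $\prod_r(\Theta_s-\lambda_r)=0$, where $r\in\{s,s-2,\ldots\}$ and $r\geq0$. For $a\neq a_0$, the $\lambda_r$ are distinct, and the spectral projector for $\lambda_s$ is multiplication by
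\[W:=\prod_{r<s}\frac{\Theta_s-\lambda_r}{\lambda_s-\lambda_r}\in\TL_s.\]
The identity diagram has coefficient one in $W$, and $e_jW=0$ for all $j$. That is, $W$ is the Jones-Wenzl projector. The following two observations finish the argument.
\begin{enumerate}
\item \emph{$W$ has a pole at $a_0$.} Let it act on the span of those $v_I\in V^{\otimes s}$ with $|I|=m$. The common kernel of the $e_j$ on this space is spanned by $S=\sum_I\zeta^{\operatorname{inv}(I)}v_I$, where $\operatorname{inv}(I)$ counts the pairs $j<j'$ with $j\in I$ and $j'\notin I$. Thus the image of $W$ lies in the span of $S$. Because the $e_j$ are symmetric matrices, we also have $S^{\mathsf{T}}e_j=0$, so $S^{\mathsf{T}}W=S^{\mathsf{T}}$. Hence
\[W=\frac{SS^{\mathsf{T}}}{S^{\mathsf{T}}S},\qquad S^{\mathsf{T}}S=\prod_{t=1}^m\frac{1-\zeta^{2(s+1-t)}}{1-\zeta^{2t}}.\]
At $a_0$, the number $\zeta^2$ has order $q$. So $S^{\mathsf{T}}S$ vanishes there if $(s,m)=(q,1)$, and also if $(s,m)=(q+1,2)$ with $q\geq3$. The entries of $SS^{\mathsf{T}}$ do not vanish.

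\item \emph{If $\Theta_s$ were diagonalizable at $a_0$, then $W$ would be holomorphic there.} Let $\mu=\lambda_s(a_0)$, and let $\mathcal{R}$ be the set of $r$ with $\lambda_r(a_0)=\mu$. The Riesz projector $Q$ for the group of eigenvalues $\{\lambda_r\,|\,r\in\mathcal{R}\}$ is holomorphic at $a_0$. Diagonalizability makes $(\Theta_s-\mu)Q$ vanish at $a_0$, so $M=(\Theta_s-\mu)Q/(a-a_0)$ is holomorphic too. For $r\in\mathcal{R}$, it acts on the $\lambda_r$-eigenspace as $b_r=(\lambda_r-\mu)/(a-a_0)$. The values $b_r(a_0)=\pi\ii\mu\,r(r+2)/2$ are distinct. Hence the projector for $\lambda_s$, which equals
\[Q\prod_{r\in\mathcal{R}\setminus\{s\}}\frac{M-b_r}{b_s-b_r},\]
is holomorphic at $a_0$.
\end{enumerate}
We conclude that $T$ fails to be diagonalizable exactly under the condition in \ref{logii}.

\subsection{The Frobenius expansions}

Let $F\in\mathcal{S}_N^{\mathbb{C}}$ lie in the generalized eigenspace of $T$ with eigenvalue $e^{2\pi\ii\rho}$. Because the Jordan blocks have size at most two,
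\[TF=e^{2\pi\ii\rho}(F+2\pi\ii\,G),\qquad TG=e^{2\pi\ii\rho}G\]
for some $G\in\mathcal{S}_N^{\mathbb{C}}$. Therefore the functions
\[g_\rho(\varepsilon):=\varepsilon^{-\rho}G(\bx(\varepsilon)),\qquad f_\rho(\varepsilon):=\varepsilon^{-\rho}F(\bx(\varepsilon))-g_\rho(\varepsilon)\log\varepsilon\]
are single-valued in a punctured disk. By (\ref{moderate}) and result \ref{res2}, they are meromorphic at zero. Summing over the generalized eigenspaces proves \ref{logi}.

If $T$ is diagonalizable, then every $G$ is zero, and no logarithm appears. Otherwise, because the weights span $\mathcal{S}_N^{\mathbb{C}}$, some $\Pi_\alpha$ has a component with $G\neq0$. Choose $\bx$ with $G(\bx)\neq0$. The function $G(\bx(\varepsilon))$ is real-analytic on $(0,1]$ and nonzero at $\varepsilon=1$, so $g_\rho$ is not identically zero. This proves \ref{logii} and result \ref{res3}.

\end{document}
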